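\documentclass[reprint,amsmath,amssymb,aps,nofootinbib,10pt]{revtex4-1}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Exponentially Convergent Solution of the Second-Order Self-Force Field Equations for Eccentric Orbits in Schwarzschild Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waveforms of eccentric extreme mass ratio inspirals for TianQin and LISA require the second-order self-force. In the two-timescale expansion, the field equations reduce to one radial equation for each harmonic of the orbit, but the sum over harmonics converges slowly where the small body librates. The existing remedies continue the source analytically through the worldline. At second order the multipoles of the source contain logarithms, and this continuation generically does not exist. In this work, we give a solution which needs no continuation. We perform the variation of parameters along timelike curves that librate with the body. The harmonics stay decoupled, and the source only has to be analytic along the curves and integrable across them. We then prove that the second-order Lorenz-gauge effective source has this property. For retarded boundary conditions and every stable eccentric orbit, each multipole of the second-order residual field and of its gradient is thus given by an exponentially convergent series, also on the worldline.
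\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Extreme mass ratio inspirals (EMRIs) are among the main targets of the space-borne detectors TianQin \cite{TianQin} and LISA \cite{LISA}. In these systems a body of mass $\mu$ orbits a black hole of mass $M\gg\mu$, usually with a sizable eccentricity. Self-force theory \cite{BarackPound} models them by expanding the metric in $\varepsilon=\mu/M$,
\begin{equation*}
\mathfrak g_{\mu\nu}=g_{\mu\nu}+\varepsilon h^{(1)}_{\mu\nu}+\varepsilon^2h^{(2)}_{\mu\nu}+\cO(\varepsilon^3).
\end{equation*}
The field $h^{(2)}$ contributes to the waveform phase at order unity \cite{HF}, so it cannot be neglected.

The second-order equation of motion was derived in \cite{Pound12,Gralla12}. The corresponding puncture field was put in covariant form in \cite{PM14}, and in multiscale form in \cite{Upton}. Together with the two-timescale field equations \cite{MP21,MLPW}, these methods have produced waveforms for quasicircular orbits \cite{Wardell}. For eccentric orbits on a Schwarzschild background, Wei, Zhu, Zhang and Mei \cite{Wei} gave the two-timescale equations and the leading terms of the first-order puncture.

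The new difficulty for eccentric orbits is that the body crosses a range of radii. At each of these radii the field is not smooth in time, and its Fourier series converges only as a power law. For a point source, exponential convergence is restored by the extended homogeneous solutions (EHS) of Barack, Ori and Sago \cite{BOS}. For extended sources, Hopper and Evans introduced extended particular solutions \cite{HE}, which Leather and Warburton developed into the method of extended effective sources (EES) \cite{LW}. Ref.~\cite{Wei} proposes EES as the solver for its field equations. Lu \emph{et al.}\ \cite{Lu} have recently implemented EES for the first-order gravitational self-force, as a step toward second order.

The methods of \cite{HE,LW,Lu} require that the source on each side of the body can be continued analytically over the whole libration region. However, second-order multipoles contain logarithms of the distance to the body \cite{MWP}. We will see that these generically survive in the effective source and prevent even a smooth continuation.

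In this work, we remove this requirement, and we obtain two results.

(i) We regard the source as a continuum of point sources on librating timelike curves, and apply the idea of EHS to each curve. This gives the series \eqref{main}. We prove that it sums to the exact solution and converges exponentially, with the explicit rate \eqref{beta}. No smoothness across the curves is needed.

(ii) We prove that the actual second-order effective source satisfies the hypotheses of (i). This includes the full quadratic term, the slow-time derivatives, and the parts extending to the horizon and to infinity. Hence, for every $0<e<1$ and $p>6+2e$, the harmonics $|k|\le N$ determine each multipole of the second-order residual field and of its gradient with error $\cO(e^{-cN})$.

In (ii) we assume, as the two-timescale expansion itself does, that the fields exist and satisfy retarded boundary conditions. These are stated in Sec.~\ref{bc}. The proof uses a high-frequency estimate of H\"afner, Hintz and Vasy \cite{HHV}. Coordinates that move with the body are familiar from time-domain codes \cite{FHL,CSJ}, but Fourier transforming the field equation in them would couple all harmonics. We use them only to arrange the source integral, so the radial equations do not change.

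This paper is organized as follows. We define the comoving curves in Sec.~\ref{geo} and describe the field equations in Sec.~\ref{field}. Result (i) is derived in Sec.~\ref{vop}, and result (ii) in Sec.~\ref{second}. We conclude in Sec.~\ref{con}.

We use $G=c=1$ and the signature $(-,+,+,+)$. The letter $C$ without indices denotes a constant which may change from line to line.

\section{Eccentric Geodesics and Comoving Curves}\label{geo}

Let $f=1-2M/r$, and let $x=r+2M\ln(r/2M-1)$ be the tortoise coordinate. We consider an equatorial geodesic with turning points $pM/(1\pm e)$, where $0<e<1$ and $p>6+2e$. Its radial period is $T_r=2\pi/\Omega_r$, and its mean azimuthal frequency is $\Omega_\phi$. The functions $x_{\rm p}(t)$ and $\phi_{\rm p}(t)-\Omega_\phi t$ are periodic and real analytic. If $\mathcal E$ and $\mathcal L$ are the specific energy and angular momentum, then
\begin{equation}
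\dot x_{\rm p}^2=1-\frac{f(r_{\rm p})}{\mathcal E^2}\left(1+\frac{\mathcal L^2}{r_{\rm p}^2}\right),
\end{equation}
and thus $v:=\max|\dot x_{\rm p}|<1$.

Let $x_0$ be the midpoint of the range of $x_{\rm p}$. We define the comoving curves $x=X(t,\xi)$, labeled by $\xi$, as
\begin{equation}\label{X}
X(t,\xi)=\xi+\zeta(\xi)\,[x_{\rm p}(t)-x_0].
\end{equation}
Here $\zeta$ is a smooth function supported on a finite interval, with $0\le\zeta\le1$ and $\zeta=1$ near $x_0$. We choose it so that $|\zeta'|\max|x_{\rm p}-x_0|\le1/2$. Then
\begin{equation}\label{timelike}
\partial_\xi X\ge\tfrac12,\qquad|\partial_tX|\le v<1.
\end{equation}
So exactly one curve passes through each point of the $(t,x)$ plane, and all the curves are timelike. The curve $\xi=x_0$ is the orbit.

We fix an interval $I=[x_a,x_b]$ whose interior contains the support of $\zeta$. Near the body we will use
\begin{equation}
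y=\left(\frac{\xi-x_0}{M},\ \theta-\frac\pi2,\ \phi-\phi_{\rm p}(t)\right),\quad\lambda=|y|.
\end{equation}

\section{The Two-Timescale Field Equations}\label{field}

\subsection{The effective source}

We use the framework of \cite{MP21,MLPW,Wei}. The hyperboloidal time is $s=t-H(x)$, where $H$ is smooth, equals $-x$ near the horizon, equals $x$ at large $r$, and vanishes on a neighborhood of $I$. The fields $h^{(n)}$ depend on position, on the phases $q_A=(q_r,q_\phi)$, and on the slow parameters $\cJ=(p,e,\delta M,\delta J)$. They depend on $q_\phi$ only through $\phi-q_\phi$.

At fixed $\cJ$ we put $q_A=\Omega_As$, so that
\begin{equation}\label{dq}
\partial_{q_\phi}=-\partial_\phi,\qquad\Omega_r\partial_{q_r}=\partial_s+\Omega_\phi\partial_\phi.
\end{equation}
The derivative $\partial_\cJ$ is always taken at fixed position and fixed $q_A$.

In the Lorenz gauge, the wave operator on the trace-reversed field is
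\begin{equation}
E[\bar h]_{\mu\nu}=\Box\bar h_{\mu\nu}+2R_\mu{}^\alpha{}_\nu{}^\beta\bar h_{\alpha\beta}.
\end{equation}
We omit the gauge-damping terms of \cite{Wei}, which vanish when the gauge condition holds. The two-timescale expansion turns this operator into $E+\varepsilon E^{(1)}+\cdots$, where $E^{(1)}$ contains at most one derivative $\partial_\cJ$. The residual fields $\bar h^{\cR(n)}=\bar h^{(n)}-\bar h^{\cP(n)}$ satisfy
\begin{equation}\label{res}
E[\bar h^{\cR(n)}]=S^{(n)},
\end{equation}
with the effective sources
\begin{align}
S^{(1)}&=-E[\bar h^{\cP(1)}],\\
S^{(2)}&=2G^{(2,0)}[h^{(1)},h^{(1)}]-E^{(1)}[\bar h^{(1)}]\nn\\
&\quad-E[\bar h^{\cP(2)}].\label{S2}
\end{align}
Here $G^{(2,0)}$ is the quadratic part of the Einstein tensor at fixed $\cJ$. As usual, the right-hand sides are evaluated off the worldline and then treated as locally integrable functions.

We need only the form of the punctures. In a coordinate expansion, those of \cite{PM14,Upton,Wei} are finite sums of terms
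\begin{equation}\label{punc}
Z(y)\,a(t)\,\Delta x^{i_1}\cdots\Delta x^{i_j}\,\rho^{-j'}(\ln\rho)^l.
\end{equation}
Here $\Delta x^i=(\Delta r,\Delta\theta,\Delta\phi)$ is the displacement from the geodesic. The function $\rho^2$ is a positive definite quadratic form in $\Delta x^i$ with coefficients analytic in $t$. We take a smooth window $Z$ which equals $1$ near $y=0$, with support away from the poles and inside the region $\zeta=1$.

The periodic coefficients $a(t)$ are analytic expressions in three kinds of data: the geodesic, its first-order correction, and the regular field $h^{{\rm R}(1)}$ and its derivatives on the worldline. We allow any puncture of this form for which
\begin{equation}\label{adm}
S^{(n)}=\cO(\lambda^{-2}).
\end{equation}
Punctures accurate enough to give the self-force satisfy this condition.

\subsection{Harmonic decomposition}

We fix a multipole $(\ell,m)$. Let $\psi(t,x)$ be the vector of the $(\ell,m)$ components of $r\bar h^{\cR(n)}$ in the static frame. Let $S(t,x)$ be the corresponding vector for $rfS^{(n)}$. It is shown in Appendix \ref{app:op} that Eq.~\eqref{res} becomes
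\begin{equation}\label{pde}
\left[\partial_x^2-(\partial_t+\kappa B)^2-V(x)\right]\psi=S,
\end{equation}
where $\kappa=M/r^2$, $B$ is the constant diagonal matrix of boost weights, and $V$ is an analytic matrix potential. The tensor-harmonic components used in \cite{Wei,Lu} are related to $\psi$ by an invertible matrix analytic in $r$, so our results hold for them too.

We expand $\psi=\sum_k\psi_k(x)e^{-\ii\omega_kt}$ with $\omega_k=m\Omega_\phi+k\Omega_r$, and likewise for $S$. Then
\begin{equation}\label{ode}
\psi_k''+P_{\omega_k}\psi_k=S_k,\quad P_\omega=(\omega+\ii\kappa B)^2-V.
\end{equation}

Let $U^+_k$ and $U^-_k$ be the square matrices of homogeneous solutions which are outgoing at infinity and regular at the future horizon, respectively. For large $|k|$ they form a fundamental system, and on $I$ they obey (Appendix \ref{app:hom})
\begin{align}
U_k^\pm&=e^{\pm\ii\omega_kx}\left[f^{\mp B/2}+\cO(\omega_k^{-1})\right],\nn\\
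U_k^{\pm\prime}&=\pm\ii\omega_ke^{\pm\ii\omega_kx}\left[f^{\mp B/2}+\cO(\omega_k^{-1})\right].\label{wkb}
\end{align}
For the finitely many other $k$, including any static mode, $U^\pm_k$ may be any fundamental system.

We define matrices $W_k^\pm(x)$ by
\begin{align}
U_k^+W_k^+-U_k^-W_k^-&=0,\nn\\
U_k^{+\prime}W_k^+-U_k^{-\prime}W_k^-&=1.\label{W}
\end{align}
Up to signs, $W_k^\pm$ and $W_k^{\pm\prime}$ are the blocks of the inverse Wronskian matrix, and they satisfy $W''+WP_{\omega_k}=0$. By Eq.~\eqref{wkb},
\begin{equation}\label{Wreal}
W_k^\pm=\cO(\omega_k^{-1}),\qquad W_k^{\pm\prime}=\cO(1)\quad\text{on }I.
\end{equation}
The ordinary variation of parameters gives
\begin{align}
\psi_k(x)={}&U^+_k(x)\left[a_k^++\int_{x_a}^xW_k^+S_k\,\dd x'\right]\nn\\
&+U^-_k(x)\left[a_k^-+\int_x^{x_b}W_k^-S_k\,\dd x'\right].\label{old}
\end{align}
The constant vectors $a_k^\pm$ account for the boundary conditions and for the source outside $I$.

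\subsection{The logarithms at second order}\label{logs}

By completing the square, we can write $\rho^2=\gamma^2\Delta r^2+|\vartheta|^2$, where $\gamma(t)>0$ and $\vartheta\in\mathbb R^2$ is affine in the angles. The leading singularities of the multipoles of $\rho^{-1}$ and $\rho^{-2}$ then follow from
\begin{align}
\int_{|\vartheta|<M}\frac{\dd^2\vartheta}{\rho}&=-2\pi\gamma|\Delta r|+\text{analytic},\\
\int_{|\vartheta|<M}\frac{\dd^2\vartheta}{\rho^2}&=-2\pi\ln|\Delta r|+\text{analytic}.\label{log}
\end{align}
At first order only odd powers of $\rho$ occur, and EES continues $|\Delta r|$ as $\pm\Delta r$. At second order, the product of two singular fields gives an infinite series of terms with even powers of $\rho$. These produce $\Delta r^j\ln|\Delta r|$, and a truncated puncture is designed to cancel only finitely many of them.

A complete cancellation would be exceptional. To see this, add $c_0Z\Delta r^j\rho^{-2}g_{\mu\nu}$ to a given puncture, with $j$ so large that its accuracy is unchanged. For even $\ell+m$, Eqs.~\eqref{pde} and \eqref{log} show that the coefficient of $\Delta r^{j-2}\ln|\Delta r|$ in $S$ changes by a nonzero multiple of $c_0\,j(j-1)(1-\dot x_{\rm p}^2)$. So at most one value of $c_0$ gives a source without logarithms.

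When such a term is present, a time derivative of $S$ of finite order diverges on each side of the worldline. No extension of either side is then smooth, and its Fourier coefficients cannot decay faster than every power of $k$.

\section{Variation of Parameters along the Comoving Curves}\label{vop}

\subsection{The construction of the series}

The source per unit $\xi$ is
\begin{equation}
\check S(t,\xi)=S(t,X(t,\xi))\,\partial_\xi X(t,\xi).
\end{equation}
We say that $S$ is \emph{analytic along the curves} if, for some $b>0$ and almost every $\xi\in I$, the function $\check S$ extends holomorphically to $|\im t|\le b$, and in this strip
\begin{equation}\label{hyp}
|\check S(t,\xi)|\le\mathfrak m(\xi),\qquad\int_I\mathfrak m\,\dd\xi<\infty.
\end{equation}
This condition allows jumps and logarithms at $\xi=x_0$.

To each curve we assign the amplitudes
\begin{equation}\label{c}
c_k^\pm(\xi)=\frac1{T_r}\int_0^{T_r}W_k^\pm(X(t,\xi))\,\check S(t,\xi)\,e^{\ii\omega_kt}\dd t,
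\end{equation}
and we add up the curves on either side of a given one:
\begin{align}
C_k^+(\xi)&=a_k^++\int_{x_a}^\xi c_k^+\,\dd\xi',\nn\\
C_k^-(\xi)&=a_k^-+\int_\xi^{x_b}c_k^-\,\dd\xi'.\label{C}
\end{align}
We also define
\begin{equation}\label{beta}
\beta=b-\max_{t\in\mathbb R}|\im x_{\rm p}(t+\ii b)|=(1-v)b+\cO(b^3).
\end{equation}

Let $\mathcal U$ be a bounded convex complex neighborhood of $I$, on whose closure $\kappa$ and $V$ are holomorphic. It can be chosen independently of $\ell$. We take $b$ small enough that $\beta>0$, and that in the strip $X$ is holomorphic, lies in $\mathcal U$, and has real part in $I$.

Our first result is the following. \emph{Let $\psi$ be a solution of Eq.~\eqref{pde} with the harmonics \eqref{old}. Suppose that Eq.~\eqref{hyp} holds and that $|a^\pm_k|\le Ce^{-\beta|\omega_k|}$. Then $\psi$ is continuously differentiable. For $D=1,\partial_t,\partial_x$ and $x=X(t,\xi)$,}
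\begin{align}
D\psi(t,x)={}&\sum_{|k|\le N}\sum_\pm D\!\left[e^{-\ii\omega_kt}U_k^\pm(x)\right]C_k^\pm(\xi)\nn\\
&+\cO\!\left(Ne^{-\beta\Omega_rN}\right),\label{main}
\end{align}
\emph{uniformly for real $t$ and $x\in I$.}

This is not the Fourier series of $\psi$, because $\xi$ depends on $t$ at fixed $x$. We first show that it converges, and then that its sum is $\psi$.

\subsection{The convergence of the series}

A homogeneous solution $\varphi$ of Eq.~\eqref{ode} satisfies, with $z=x-x'$,
\begin{align}
\varphi(x)={}&\varphi(x')\cos\omega z+\varphi'(x')\frac{\sin\omega z}{\omega}\nn\\
&-\int_{x'}^x\frac{\sin\omega(x-x'')}{\omega}(P_\omega-\omega^2)\varphi\,\dd x''.
\end{align}
We take $x,x'\in\mathcal U$ and $\omega\in\mathbb C$, and integrate along the straight segment. We have $|P_\omega-\omega^2|\le C(1+|\omega|)$ and
\begin{equation*}
\left|\frac{\sin\omega z}{\omega}\right|\le\min(|z|,|\omega|^{-1})\,e^{|\im(\omega z)|}.
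\end{equation*}
The exponents add along the segment. After they are factored out, the kernel is bounded uniformly in $\omega$. Gronwall's inequality gives
\begin{align}
|\varphi(x)|\le C\Big[&|\varphi(x')|+\min(|z|,|\omega|^{-1})|\varphi'(x')|\Big]\nn\\
&\times e^{|\im(\omega z)|}.\label{growth}
\end{align}
The same proof applies to the equation of $W_k^\pm$. Taking $x'=\operatorname{Re}x\in I$ and using Eq.~\eqref{Wreal}, we get for large $|k|$
\begin{equation}\label{Wc}
|W_k^\pm(x)|\le C|\omega_k|^{-1}e^{|\omega_k||\im x|}.
\end{equation}

The integrand of Eq.~\eqref{c} is periodic and holomorphic in $t$. So we can move the contour to $\im t=b\operatorname{sgn}\omega_k$. There $|e^{\ii\omega_kt}|=e^{-b|\omega_k|}$, while $|\im X|\le|\im x_{\rm p}|\le b-\beta$. Hence
\begin{equation}\label{decay}
|c_k^\pm(\xi)|\le C\,\mathfrak m(\xi)\,|\omega_k|^{-1}e^{-\beta|\omega_k|}.
\end{equation}
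It follows that $|C_k^\pm(\xi)|\le Ce^{-\beta|\omega_k|}$ for all $\xi$. By Eq.~\eqref{wkb}, the three series in Eq.~\eqref{main} converge uniformly, with tails of the stated size.

\subsection{The sum of the series}

Let $K_\omega(x,x')$ be the homogeneous matrix solution with $K=0$ and $\partial_xK=1$ at $x=x'$. It is an entire function of $\omega$. By Eq.~\eqref{W},
\begin{equation}
K_{\omega_k}(x,x')=U_k^+(x)W_k^+(x')-U_k^-(x)W_k^-(x').
\end{equation}
For real $x$ and $x'$, Eq.~\eqref{growth} gives
\begin{equation}\label{Kb}
|K_\omega(x,x')|\le C|x-x'|\,e^{|\im\omega||x-x'|}.
\end{equation}

Choose a smooth function $\eta(\tau)$ with support in $[-1,1]$ and unit integral, and let $\hat\eta(\omega)=\int\eta e^{\ii\omega\tau}\dd\tau$. For small $\delta>0$ we define
\begin{equation}
\mathcal K_\delta(\tau;x,x')=\frac1{T_r}\sum_k\hat\eta(\delta\omega_k)K_{\omega_k}(x,x')e^{-\ii\omega_k\tau}.
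\end{equation}
By Eq.~\eqref{Kb} and the Paley--Wiener theorem (Theorem 7.3.1 of \cite{Hormander}), $\hat\eta(\delta\omega)K_\omega$ is the Fourier transform of a smooth function supported in $|\tau|\le|x-x'|+\delta$. By Poisson summation, $\mathcal K_\delta$ is the sum of its translates by multiples of $T_r$, with phase factors. Therefore
\begin{equation}\label{supp}
\mathcal K_\delta=0\quad\text{if}\quad|x-x'|+\delta<|\tau|\le T_r/2.
\end{equation}
Since $\sum_k|\hat\eta(\delta\omega_k)|\le C/\delta$, we also have
\begin{equation}\label{size}
|\mathcal K_\delta|\le C|x-x'|/\delta.
\end{equation}

Now fix a point $x=X(t,\xi)$, and write $\tilde\psi_k=\sum_\pm U_k^\pm(x)C_k^\pm(\xi)$. In Eq.~\eqref{C} we change the variable from $\xi'$ to $x'=X(t',\xi')$. This gives Eq.~\eqref{old}, except that the source at time $t'$ is divided at $X(t',\xi)$ instead of at $x$. So
\begin{align}
\tilde\psi_k-\psi_k(x)={}&\frac1{T_r}\int_{t-T_r/2}^{t+T_r/2}\dd t'\,e^{\ii\omega_kt'}\nn\\
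&\times\int_x^{X(t',\xi)}\!\dd x'\,K_{\omega_k}(x,x')S(t',x').
\end{align}
Multiplying by $\hat\eta(\delta\omega_k)e^{-\ii\omega_kt}$ and summing over $k$, we obtain
\begin{align}
&\sum_k\hat\eta(\delta\omega_k)e^{-\ii\omega_kt}(\tilde\psi_k-\psi_k)\nn\\
&=\int_{t-T_r/2}^{t+T_r/2}\!\!\dd t'\!\int_x^{X(t',\xi)}\!\!\dd x'\,\mathcal K_\delta(t-t';x,x')S(t',x').\label{diff}
\end{align}

On the domain of integration $|x-x'|\le v|t-t'|$, because of Eq.~\eqref{timelike}. By Eq.~\eqref{supp}, the integrand vanishes unless
\begin{equation}\label{small}
|t-t'|\le\frac{\delta}{1-v},\qquad|x-x'|\le\frac{v\delta}{1-v}.
\end{equation}
On this set Eq.~\eqref{size} bounds $\mathcal K_\delta$ independently of $\delta$. The area of the set tends to zero, and $S$ is integrable. So the right-hand side of Eq.~\eqref{diff} tends to zero with $\delta$, uniformly in $(t,x)$.

On the left-hand side, the sum containing $\psi_k$ is a mollification of $\psi$ in time, and it tends to $\psi$ as a distribution. The sum containing $\tilde\psi_k$ tends uniformly to $\sum_ke^{-\ii\omega_kt}\tilde\psi_k$. This proves Eq.~\eqref{main} for $D=1$.

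For the gradient, Eq.~\eqref{decay} allows us to differentiate the series term by term, with local convergence in $L^1$. The terms in which the derivative acts on $C_k^\pm$ add up to $D\xi$ times
\begin{align}
&\sum_ke^{-\ii\omega_kt}\left[U_k^+(x)c_k^+(\xi)-U_k^-(x)c_k^-(\xi)\right]\nn\\
&=\lim_{\delta\to0}\int_{t-T_r/2}^{t+T_r/2}\!\mathcal K_\delta\big(t-t';x,X(t',\xi)\big)\check S(t',\xi)\,\dd t'.
\end{align}
By Eqs.~\eqref{size} and \eqref{small}, the integral is at most $C\delta\,\mathfrak m(\xi)$. So these terms vanish almost everywhere. The remaining terms form uniformly convergent series of continuous functions. Hence $\psi$ is continuously differentiable, and Eq.~\eqref{main} is proved.

The argument uses no conservation law, so the source on a single curve need not be conserved.

\subsection{An exactly solvable example}

The rate \eqref{beta} cannot be improved in general. Take $B=V=0$, $m=0$ and $x_{\rm p}=x_0+(v/\Omega_r)\sin\Omega_rt$. Let $S=S_0(\xi)$ be any integrable profile supported where $\zeta=1$. For $k\ne0$ we have $U^\pm_k=e^{\pm\ii\omega_kx}$ and $W^\pm_k=e^{\mp\ii\omega_kx}/(2\ii\omega_k)$. Then Eq.~\eqref{c} is Bessel's integral,
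\begin{equation}
c_k^\pm(\xi)=\frac{S_0(\xi)e^{\mp\ii\omega_k\xi}}{2\ii\omega_k}J_k(\pm kv).
\end{equation}
By Debye's formula, $|J_k(kv)|$ decays as $|k|^{-1/2}e^{-|k|(\alpha-\tanh\alpha)}$ with $\cosh\alpha=1/v$.

All functions of $t$ in this example are entire, so any $b$ is allowed. Eq.~\eqref{beta} gives $\beta\Omega_r=\Omega_rb-v\sinh\Omega_rb$, whose maximum is exactly $\alpha-\tanh\alpha$.

\section{Application to the Second-Order Field}\label{second}

We now verify the two hypotheses of Eq.~\eqref{main} for the source \eqref{S2}. Each of its multipoles involves all the multipoles of $h^{(1)}$, so we must study $h^{(1)}$ in four dimensions.

\subsection{The boundary conditions}\label{bc}

We work on $r\ge r_-$, with $r_-$ slightly smaller than $2M$. We use tensor components in the coordinates $(s,\mathbf x)$, where $\mathbf x$ is Cartesian and $|\mathbf x|=r$. Let $\mathcal D$ stand for $r\partial_r$ or for the Lie derivative along one of the three rotations. We define
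\begin{equation}
\|w\|_{j,\nu}^2=\sum\int r^{-2\nu}|\mathcal D_1\cdots\mathcal D_iw|^2\,\dd^3\mathbf x,
\end{equation}
where the sum is over all products with $0\le i\le j$. For a field $w=\sum w_{mk}e^{-\ii(mq_\phi+kq_r)}$, the average over one period is
\begin{equation}\label{pars}
\tn{w}_{j,\nu}^2:=\frac1{T_r}\int_0^{T_r}\|w\|^2_{j,\nu}\dd s=\sum_{m,k}\|w_{mk}\|_{j,\nu}^2.
\end{equation}

We call a field \emph{retarded} if its norms are finite for some fixed $\nu$ and all $j$. This requires smoothness at the future horizon. It also excludes incoming waves at infinity, since they gain a power of $r$ from each $r\partial_r$. It allows the $r^{-1}\ln r$ behavior of second-order fields in the Lorenz gauge.

Let $\bar h^{\rm S}$ be the first-order Detweiler--Whiting singular field \cite{DW}, and let $\chi(y)$ be a smooth cutoff equal to $1$ near the worldline. Our boundary conditions are the following.
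\begin{itemize}
\item[(B1)] $\bar h^{(1)}-\chi\bar h^{\rm S}$ and its derivatives $\partial_\cJ$ are retarded.
\item[(B2)] For each $(\ell,m)$ and all large $|k|$, the harmonics of $\bar h^{(2)}$ are retarded outside $I$, with a common $\nu$.
\end{itemize}
Neither condition assumes analyticity. Nothing is imposed on the static second-order modes, which need a separate treatment at large distances \cite{Pound15}.

Write $\hat E(\omega)=e^{\ii\omega s}Ee^{-\ii\omega s}$, acting on time-independent fields. We use the high-energy estimate in Theorem 4.3 of \cite{HHV}, for the Schwarzschild metric without constraint damping. In our norms it implies the following. For each $\nu>1/2$ and each sufficiently large $j$, there are constants $\omega_*$, $n_*$ and $C$ such that
\begin{equation}\label{HHV}
\|w\|_{j,\nu}\le C|\omega|^{n_*}\|\hat E(\omega)w\|_{j,\nu-1}
\end{equation}
for real $|\omega|\ge\omega_*$, whenever both norms are finite. This estimate is uniform in $\ell$, and it includes the effect of trapping at the photon sphere.

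\subsection{The first-order field}

We start with the singular field. Its Green function is a sum of terms proportional to $\delta(\sigma)$ and $\Theta(\sigma)$, where $\sigma$ is Synge's world function \cite{DW,PPV}. The Hadamard coefficients multiplying them are analytic near the diagonal, since the metric is analytic \cite{Friedlander}.

Let $z(\tau)$ be the geodesic. For a field point $\mathsf x=z(\tau_1)$ on it, $\sigma(\mathsf x,z(\tau))=-(\tau-\tau_1)^2/2$. For nearby field points, the Weierstrass preparation theorem thus gives
\begin{equation}
\sigma(\mathsf x,z(\tau))=-\tfrac12\mathcal N(\mathsf x,\tau)\left[(\tau-\tau_0(\mathsf x))^2-Q(\mathsf x)\right],
\end{equation}
with analytic $\mathcal N>0$, $\tau_0$ and $Q$. To leading order, $Q$ is the squared proper distance from the worldline. Hence $Q=Q_{ij}(t,y)y^iy^j$ with an analytic, positive definite $Q_{ij}$.

The retarded and advanced times are $\tau_\pm=\tau_0\pm\sqrt Q$, and $|\partial_\tau\sigma|=\mathcal N\sqrt Q$ there. So, for some analytic tensors $A_1$ and $A_2$,
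\begin{equation}
\bar h^{\rm S}=\sum_\pm\frac{A_1(\mathsf x,\tau_\pm)}{\sqrt Q}+\int_{\tau_-}^{\tau_+}A_2(\mathsf x,\tau)\,\dd\tau.
\end{equation}
The sum of the numerators is even in $\sqrt Q$, and the integral is odd. Therefore
\begin{equation}\label{hS}
\bar h^{\rm S}=A/\sqrt Q,
\end{equation}
where $A$ and $Q$ are analytic in the field point and in the orbital parameters.

Next we show that $\bar h^{{\rm R}(1)}=\bar h^{(1)}-\bar h^{\rm S}$ is analytic near the worldline, and that $\bar h^{(1)}$ is analytic away from it. A single cutoff would destroy analyticity, so we use the sequence of cutoffs due to Ehrenpreis (see Theorem 1.4.2 of \cite{Hormander}). For any small $d$ and fixed $N_0$, there are functions $\chi_N(y)$, equal to $1$ for $\lambda\le d$ and to $0$ for $\lambda\ge2d$, such that
\begin{equation}
|\partial_y^\alpha\chi_N|\le(CN)^{|\alpha|}\quad\text{for }|\alpha|\le N+N_0.
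\end{equation}

Let $w_N=\bar h^{(1)}-\chi_N\bar h^{\rm S}$. Since $\bar h^{(1)}$ and $\bar h^{\rm S}$ have the same point source,
\begin{equation}
E[w_N]=F_N:=-[E,\chi_N]\,\bar h^{\rm S}.
\end{equation}
This source is supported in $d\le\lambda\le2d$, where $\bar h^{\rm S}$ and the coordinates $y$ are analytic. Fix $j$ and $i_0$, and take $N_0\ge j+i_0+3$. The Leibniz rule and Cauchy's estimates give
\begin{equation}\label{FN}
\tn{\partial_s^{N+i}F_N}_{j,\nu-1}\le(CN)^N,\qquad0\le i\le i_0,
\end{equation}
where fixed powers of $N$ have been absorbed into $C^N$. The same bound holds for $\partial_\cJ F_N$.

We divide the sum \eqref{pars} at $|\omega|=\omega_*$. For the lower frequencies we use $\tn{w_N}_{j,\nu}\le(CN)^j$, which follows from (B1). For the higher ones we use Eq.~\eqref{HHV}, with $n_*$ taken to be an integer. Thus, for any fixed $i$ and with $i_0\ge i+n_*$,
\begin{align}
\tn{\partial_s^{N+i}w_N}_{j,\nu}\le{}&\omega_*^{N+i}\tn{w_N}_{j,\nu}\nn\\
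&+C\tn{\partial_s^{N+i+n_*}F_N}_{j,\nu-1}\nn\\
\le{}&(CN)^N.\label{wN}
\end{align}

For the slow derivative, each harmonic $w_{mk}$ of $w_N$ satisfies
\begin{equation}
\hat E(\omega)\,\partial_\cJ w_{mk}=\partial_\cJ F_{mk}-(\partial_\cJ\omega)(\partial_\omega\hat E)\,w_{mk},
\end{equation}
with $\omega=m\Omega_\phi+k\Omega_r$. We have $|\partial_\cJ\omega|\le C(|m|+|\omega|)$, and a factor $m$ costs one rotation derivative. So for $|\omega|\ge\omega_*$ the last term has $(j,\nu)$ norm at most $C\omega^2\|w_{mk}\|_{j+2,\nu}$, which is controlled by Eq.~\eqref{wN}. Dividing the frequencies as before, we get
\begin{equation}\label{dwN}
\tn{\partial_s^N\partial_\cJ w_N}_{j,\nu+1}\le(CN)^N.
\end{equation}

Outside the shell $d\le\lambda\le2d$, the field $w_N$ does not depend on $N$. It equals $\bar h^{{\rm R}(1)}$ inside the shell and $\bar h^{(1)}$ outside. Since $N^N\le e^NN!$, Eqs.~\eqref{wN} and \eqref{dwN} imply that these fields and their slow derivatives extend holomorphically in $s$. This holds with values in $L^2$ locally in space. It also holds in the weighted norms on the radial regions which the tube $\lambda\le2d$ never reaches.

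Finally we pass to analyticity in all coordinates, on a neighborhood of $I$ where $s=t$. Let $w$ be one of the extended fields, and put $t=t_1+\ii t_2$. Because $w$ is holomorphic in $t$, it is annihilated by $\partial_{t_1}^2+\partial_{t_2}^2$. So it satisfies its field equation with $E$ replaced by
\begin{equation}
E+c_1\left(\partial_{t_1}^2+\partial_{t_2}^2\right).
\end{equation}
For $c_1>\max f^{-1}$ this operator is elliptic in $(t_1,t_2,\mathbf x)$, and its coefficients are analytic. Solutions of such a system with an analytic right-hand side are analytic \cite{MN}. We apply this first to $\bar h^{{\rm R}(1)}$ and $\bar h^{(1)}$, for which the right-hand side is zero. We then apply it to their slow derivatives, whose right-hand sides are now known to be analytic.

Since $d$ is arbitrarily small, $\bar h^{(1)}$ and $\partial_\cJ\bar h^{(1)}$ are analytic at all points off the worldline with $x\in I$. Likewise, $\bar h^{{\rm R}(1)}$ and $\partial_\cJ\bar h^{{\rm R}(1)}$ are analytic near the worldline.

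\subsection{The source near the orbit}

It follows that $h^{{\rm R}(1)}$, its derivatives and the first-order self-force are analytic along the worldline. The first-order correction of the orbit solves a linear ordinary differential equation with analytic coefficients and analytic forcing, so it is analytic too. Hence all the coefficients $a(t)$ in Eq.~\eqref{punc} are analytic.

Near the worldline we put $y=\lambda\hat n$, and consider the finite sums
\begin{equation}\label{class}
\lambda^{-j}\sum_l(\ln\lambda)^l\,\mathcal F_l(t,\lambda,\hat n).
\end{equation}
Here each $\mathcal F_l$ is periodic in $t$ and analytic on $\mathbb R\times[-d,d]\times S^2$. This class is closed under products and derivatives. It contains the punctures. By Eq.~\eqref{hS} and the last subsection, it also contains $\bar h^{(1)}$ and $\partial_\cJ\bar h^{(1)}$. So $S^{(n)}$ has the form \eqref{class}.

By compactness, the $\mathcal F_l$ extend holomorphically to a strip $|\im t|\le b$. Expand them in powers of $\lambda$. By Eq.~\eqref{adm}, all terms of $S^{(n)}$ which are more singular than $\lambda^{-2}$ have zero coefficients for real $t$. These coefficients are holomorphic, so they vanish in the whole strip. Thus $|S^{(n)}|\le C\lambda^{-2}$ for complex $t$ and small real $y$.

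Away from the worldline, $S^{(n)}$ is a finite sum of analytic fields, some of them multiplied by $Z$ or its derivatives. These last factors are constant at fixed $y$. The region is compact modulo the period, so $S^{(n)}$ again has a bounded holomorphic extension in $t$ at fixed $y$, after reducing $b$ if necessary. Near the poles we use Cartesian components rotated through $\phi_{\rm p}(t)$.

To project onto $(\ell,m)$, we integrate over $y^2$ and $y^3$ at fixed $(t,\xi)$. This introduces only the further factors $e^{-\ii m\phi_{\rm p}(t)}$, $rf$ and $\partial_\xi X$, which are holomorphic and bounded in the strip. Therefore
\begin{align}
|\check S(t,\xi)|&\le C\int(1+\lambda^{-2})\,\dd y^2\dd y^3\nn\\
&\le C\left(1+\left|\ln\frac{|\xi-x_0|}M\right|\right).
\end{align}
This bound is integrable in $\xi$. So Eq.~\eqref{hyp} holds, with $b$ independent of $(\ell,m)$.

\subsection{The source far from the orbit}

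It remains to bound $a_k^\pm$. Let $\zeta_1(x)$ be smooth, supported in the interior of $I$, and equal to $1$ near the support of $\zeta$. We put $S_{\rm far}=(1-\zeta_1)S^{(n)}$. This vanishes for $n=1$. For $n=2$ it contains only the first two terms of Eq.~\eqref{S2}.

On the support of $1-\zeta_1$, the fields $\bar h^{(1)}$ and $\partial_\cJ\bar h^{(1)}$ are holomorphic in $s$ in the weighted norms. Derivatives with respect to $q_A$ are covered by Eq.~\eqref{dq}. By Sobolev's inequality, products obey the same kind of bound, with a fixed loss of derivatives and twice the weight. The coefficients of $G^{(2,0)}$ and $E^{(1)}$ are bounded together with their $\mathcal D$ derivatives.

So for a sufficiently large $\nu'$ and any fixed $j$, the source $S_{\rm far}$ is holomorphic in a strip $|\im s|\le b'$ in the norm $\|\cdot\|_{j,\nu'}$. Its $(\ell,m,k)$ harmonic then has norm at most $Ce^{-b'|\omega_k|}$.

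For large $|k|$ we write $\psi_k=\psi_k^{\rm near}+\psi_k^{\rm far}$. The first part is given by Eq.~\eqref{old} with source $\zeta_1S_k$ and $a_k^\pm=0$. It is a combination of the columns of $U_k^-$ for $x\le x_a$ and of $U_k^+$ for $x\ge x_b$, so it is retarded outside $I$. By (B1) or (B2), the field corresponding to $\psi_k^{\rm far}$ is then retarded, and its source is the harmonic of $S_{\rm far}$. Eq.~\eqref{HHV} and Sobolev's inequality give
\begin{equation}
|\psi_k^{\rm far}|+|\psi_k^{{\rm far}\,\prime}|\le C|\omega_k|^{n_*}e^{-b'|\omega_k|}\quad\text{on }I.
\end{equation}

The constant $a_k^+$ is the coefficient of $U_k^+$ in the value and derivative of $\psi_k^{\rm far}$ at $x_a$. Similarly, $a_k^-$ is the coefficient of $U_k^-$ at $x_b$. By Eq.~\eqref{Wreal}, they obey the same bound. After reducing $b$ so that $\beta<b'$, we have $|a_k^\pm|\le Ce^{-\beta|\omega_k|}$.

\subsection{The field on the worldline}

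Both hypotheses are now verified, and we have our second result. \emph{Let $0<e<1$ and $p>6+2e$. Let the punctures satisfy Eqs.~\eqref{punc} and \eqref{adm}, and let the fields satisfy (B1) and (B2). Then Eq.~\eqref{main} holds for every multipole of $\bar h^{\cR(1)}$ and $\bar h^{\cR(2)}$, with $\beta>0$ independent of $(\ell,m)$.}

In particular, on the worldline and for any $c<\beta\Omega_r$,
\begin{align}
D\psi\big|_{x_{\rm p}(t)}={}&\sum_{|k|\le N}\sum_\pm D\!\left[e^{-\ii\omega_kt}U_k^\pm(x)\right]_{x_{\rm p}(t)}C_k^\pm(x_0)\nn\\
&+\cO(e^{-cN}).\label{final}
\end{align}
The second-order field enters the self-force only through its residual part and the gradient of that part on the worldline \cite{Pound12}. So its contribution over the whole orbit is fixed by two constant vectors $C_k^\pm(x_0)$ for each harmonic.

The time integral \eqref{c} can be evaluated with the trapezoidal rule, as is done for point sources in \cite{SSI}. By Eq.~\eqref{Wc}, its integrand is bounded in the strip by $C\mathfrak m(\xi)e^{2b|\omega_k|}$. With $N_t$ equally spaced times, the error is therefore at most
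\begin{equation}
C\,\mathfrak m(\xi)\,e^{2b|\omega_k|-b\Omega_rN_t}.
\end{equation}
The choice $N_t=3N$ preserves the accuracy of Eq.~\eqref{final}. For a tolerance $\epsilon_{\rm tol}$ and a fixed multipole, both the number of harmonics and the number of times at which the source is needed are $\cO(\ln\epsilon_{\rm tol}^{-1})$.

The remaining integral over $\xi$ has a single non-smooth point, which is fixed at $\xi=x_0$ as for a circular orbit. The factor $1/|u^r|$, which diverges at the turning points in the fixed-radius transform of a point source, does not appear.

\section{Conclusions}\label{con}

We have given a frequency-domain solution of the two-timescale field equations for eccentric orbits on a Schwarzschild background, and proved that it converges exponentially through second order. It uses the usual homogeneous solutions, and it needs the effective source only at its physical values. For a circular orbit the formula becomes the ordinary variation of parameters, and for a source on a single curve it becomes EHS. Unlike the extension methods of \cite{HE,LW,Wei,Lu}, it is not affected by the logarithms of the second-order source.

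The result concerns the sum over radial harmonics at fixed $(\ell,m)$. The convergence of the sum over $\ell$ is still set by the order of the puncture. Our rate does not depend on $\ell$, but the constant in front of the exponential does. We expect the large cancellations known for EHS at high $\ell$ and high eccentricity \cite{vdM} to occur here too. The constants $a_k^\pm$, including those of the static modes, must be computed as in a fixed-radius scheme.

We have not implemented the method numerically. The first-order effective source used in \cite{Lu} would provide a direct test, after which the same solver can be applied to the second-order source.

\appendix

\section{The Radial Operator}\label{app:op}

We use the frame $e_0=f^{-1/2}\partial_t$, $e_1=f^{1/2}\partial_r$, completed by orthonormal angular vectors. On frame components the covariant derivative is
\begin{equation}
\nabla_t=\partial_t+\kappa B,\quad\nabla_r=\partial_r,\quad\nabla_A=D_A+\sqrt fJ_A.
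\end{equation}
Here $D_A$ is the connection of the unit sphere, whose metric is $\Omega_{AB}$. The matrix $B$ generates boosts in the $(e_0,e_1)$ plane, and $J_A$ generates rotations of $e_1$ into the angular direction $A$. On symmetric tensors $B$ has eigenvalues $0,\pm1,\pm2$. We make it diagonal by using the vectors $e_0\pm e_1$. Then
\begin{align}
\Box&=-\frac1f(\partial_t+\kappa B)^2+\frac1{r^2}\partial_r\,r^2f\,\partial_r+\frac{\mathcal A}{r^2},\\
\mathcal A&=\Omega^{AB}(D_A+\sqrt fJ_A)(D_B+\sqrt fJ_B).
\end{align}

The curvature term of $E$ is $(2M/r^3)\mathcal C$, with a constant matrix $\mathcal C$. It commutes with $B$, because the Schwarzschild curvature is invariant under radial boosts. All these operators commute with rotations, so they act as finite matrices at fixed $(\ell,m)$. Evaluating $rfE[\psi/r]$ gives Eq.~\eqref{pde}, with
\begin{equation}\label{V}
V=\frac f{r^2}\left[(1-f)(1-\mathcal C)-\mathcal A\right].
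\end{equation}

We can split $J_A=J_A^++J_A^-$ into null rotations, with $[B,J_A^\pm]=\pm J_A^\pm$. Then
\begin{equation}
f^{-B/2}\sqrt fJ_Af^{B/2}=J_A^++fJ_A^-.
\end{equation}
Hence, for $\tilde V=f^{-B/2}Vf^{B/2}$, the matrix $r^2\tilde V/f$ is a polynomial in $f$.

\section{The Homogeneous Solutions at High Frequency}\label{app:hom}

Here we derive Eq.~\eqref{wkb} for fixed $\ell$ and large real $|\omega|$. Let $\Lambda=\omega+\ii\kappa B$. Since $\dd\ln f/\dd x=2\kappa$, we have $\exp(\pm\ii\int\Lambda\,\dd x)=e^{\pm\ii\omega x}f^{\mp B/2}$.

Near the horizon we write $U^-=e^{-\ii\omega x}f^{B/2}Y$. The matrix $Y$ gives the components in the frame $f^{\pm1/2}(e_0\pm e_1)$, which is regular at the future horizon. It satisfies
\begin{equation}
Y''-2\ii\Lambda Y'+\kappa'BY-\tilde VY=0.
\end{equation}
With $\mathsf D=f\,\dd/\dd f$ and $\dd/\dd x=(1-f)^2\mathsf D/(2M)$, this becomes
\begin{align}
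&\mathsf D\left[(1-f)^2\mathsf DY\right]+\left[(1-f)^2B-4\ii M\omega\right]\mathsf DY\nn\\
&\qquad=f\,\Pi(f)\,Y,
\end{align}
where $\Pi$ is a matrix polynomial independent of $\omega$.

Substitute $Y=\sum_{n\ge0}Y_nf^n$ with $Y_0=1$. Then $n(n+B-4\ii M\omega)Y_n$ is a combination of a fixed number $n_1$ of preceding coefficients, with factors $\cO(n^2)$ independent of $\omega$. So
\begin{equation}
|Y_n|\le\frac{Cn}{n+|\omega|}\sum_{i=1}^{n_1}|Y_{n-i}|.
\end{equation}
By induction $|Y_n|\le C_1^n$. Using the inequality once more gives $|Y_n|\le CnC_1^n/|\omega|$ for $n\ge1$. At a fixed point $x_1<x_a$ with $f<1/(2C_1)$, we thus have
\begin{equation}\label{Y}
Y=1+\cO(\omega^{-1}),\qquad Y'=\cO(\omega^{-1}).
\end{equation}

For $x\ge x_1$ we write a homogeneous solution as $\varphi=\varphi_++\varphi_-$, with $\varphi'=\ii\Lambda(\varphi_+-\varphi_-)$. The radial equation becomes
\begin{align}
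\varphi_\pm'&=\pm\ii\Lambda\varphi_\pm\pm\mathsf R,\\
\mathsf R&=\tfrac12(\ii\Lambda)^{-1}\left[V\varphi-\ii\Lambda'(\varphi_+-\varphi_-)\right].
\end{align}
The coefficients in $\mathsf R$ are bounded by $C(|V|+|\kappa'|)/|\omega|$. By Eq.~\eqref{V}, their integrals over $[x_1,\infty)$ are $\cO(\omega^{-1})$. The propagators $e^{\pm\ii\omega x}f^{\mp B/2}$ and their inverses are bounded on this half-line. So the Volterra series converges, and $\mathsf R$ changes a solution only by a relative amount $\cO(\omega^{-1})$.

For $U^-$ we start at $x_1$ with the data \eqref{Y}. For $U^+$ we start at infinity with $e^{-\ii\omega x}\varphi_+\to1$ and $\varphi_-\to0$. This gives Eq.~\eqref{wkb}, and shows that the Wronskian matrix is invertible for large $|\omega|$.

Since $P_\omega-\omega^2=\cO(r^{-2})$ is analytic in $1/r$, the matrix $e^{-\ii\omega x}U^+$ has the usual asymptotic series in $1/r$, which can be differentiated term by term. Thus $U^+$ at large $r$ and $U^-$ near the horizon are retarded in the sense of Sec.~\ref{bc}.

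\end{document}
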